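\documentclass[a4paper, 10pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\newcommand{\eb}[2]{\exists #1 \! \le \! #2 \,}
\newcommand{\ab}[2]{\forall #1 \! \le \! #2 \,}
\newcommand{\es}[2]{\exists #1 \! < \! #2 \,}

\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\ind}{\mathrm{I}}
\newcommand{\bd}{\mathrm{B}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IB}{\mathrm{IB}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Cod}{\mathrm{Cod}}
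\newcommand{\DDef}[1]{\Delta_{#1}\textrm{-}\mathrm{Def}(M)}
\newcommand{\DRT}[1]{\Delta_{#1}\textrm{-}\RT^n_2}
\newcommand{\tuple}[1]{\langle#1\rangle}

\title{What does Ramsey's theorem do \\ if it cannot compute the jump?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ko{\l}odziejczyk, Kowalik and Yokoyama that axiomatizes the first-order consequences of $\RCA^*_0 + \RT^n_k$ for $n \ge 3$ and $k \ge 2$. The idea is to use both colours of Jockusch's colouring of triples. A homogeneous set of one colour computes the jump, while a homogeneous set of the other colour shows that Ramsey's Theorem has computable solutions. The proof needs no cuts, no formalized diagonalization, and no analysis of how much induction a model satisfies.

We also recover the accompanying characterization of $\RT^n_k$ in terms of cuts and the comparison of its first-order consequences with the usual fragments of $\PA$.
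\end{abstract}

Over $\RCA_0$, Ramsey's Theorem $\RT^n_k$ for fixed $n \ge 3$ and $k \ge 2$ is equivalent to $\ACA_0$, so its first-order part is Peano Arithmetic. The reversal relies on a colouring of triples due to Jockusch \cite{jockusch}. Infinite homogeneous sets of one colour compute the Turing jump, and $\Sigma^0_1$ induction shows that there are none of the other colour.

The second step is unavailable in the theory $\RCA^*_0$ of Simpson and Smith \cite{simpson-smith}, which lacks $\Sigma^0_1$ induction. In fact, $\RCA^*_0 + \RT^n_k$ has the same $\Pi_2$ consequences as $\ind\Delta_0 + \exp$, by a result of Yokoyama \cite{yokoyama}. Ko{\l}odziejczyk, Kowalik and Yokoyama \cite[Theorem 8]{kky} determined all of its first-order consequences for $n \ge 3$. Their axioms say, for each $\ell$, that either $\bd\Sigma_{\ell+1} + \exp$ holds or the $\Delta_j$-definable sets satisfy Ramsey's Theorem for some $1 \le j \le \ell$.

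The proof in \cite{kky} locates the level at which induction fails in a given model and then combines three tools. The first transfers Ramsey's Theorem from a model to the coded subsets of a $\Sigma^0_1$-definable cut and back, by means of the Chong--Mourad coding lemma \cite{chong-mourad}. The second is a formalized diagonal construction of colourings with no simply definable homogeneous sets, after Specker and Jockusch. The third is Jockusch's coding of iterated jumps, with induction used to exclude the unwanted colour. The transfer to cuts has since been generalized \cite{fkk} and put to further use \cite{ks}, but we know of no other proof of the axiomatization.

In this paper, we make use of the unwanted colour instead of excluding it. A homogeneous set of that colour shows that a certain partial computable function maps a bounded set of arguments onto an unbounded set $A$. By a single application of collection, every subset of $A$ in the model is computable. So, to solve an instance of Ramsey's Theorem computably, it is enough to solve it inside $A$. This replaces the first and the third tool by one short argument. The second tool turns out to be unnecessary: once induction has dropped out of the picture, the completeness of the axioms can be read off from their form.

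Section \ref{sec:prelim} fixes notation. Section \ref{sec:subsets} gives complete proofs of two small lemmas. Neither statement is new: one is a special case of the Chong--Mourad lemma, and the other comes from \cite{kky, fkk}.

In Section \ref{sec:triples}, we prove the dichotomy described above and derive the axiomatization. The proof of the main theorem ends there.

Section \ref{sec:cuts} recovers the two theorems that accompany the axiomatization in \cite{kky}, on cuts and on fragments of $\PA$. We do not discuss the results of that paper that are specific to pairs.

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{kky}. General references are \cite{hp} for first-order arithmetic and \cite{simpson} for second-order arithmetic. We write $\omega$ for the standard natural numbers, and $j,k,\ell,m,n$ are always standard. Formulas in $\Sigma^0_\ell$ may contain set parameters, and formulas in $\Sigma_\ell$ may not. Number parameters are allowed in both. A \emph{$\Sigma_\ell$-set} of $M$ is a subset of $M$ with a $\Sigma_\ell$ definition, and similarly for other classes. The family of $\Delta_\ell$-sets of $M$ is $\DDef{\ell}$, and the family of all definable sets is $\mathrm{Def}(M)$.

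The theory $\RCA^*_0$ consists of the basic axioms, the totality of exponentiation ($\exp$), $\Delta^0_0$ induction, $\Delta^0_1$ comprehension, and the $\Sigma^0_1$ collection scheme $\bd\Sigma^0_1$. For $n,k \ge 1$, the principle $\RT^n_k$ says that each $f \colon [\N]^n \to k$ has an \emph{unbounded} homogeneous set.

For numbers $e$ and $s$, we write $e \in s$ if the $e$-th binary digit of $s$ is $1$. This is a $\Delta_0$ relation, and it implies $e < s$. Provably in $\RCA^*_0$, each set $\{e < b : \varphi(e)\}$ with $\varphi \in \Delta^0_0$ is represented in this way by some $s < 2^b$. Tuples are coded by Cantor pairing, and a partial function is identified with its graph. Thus, a partial function $g$ may belong to the second-order universe of a model even though its domain does not. For a number $s$, we put
\[ g[s] = \{y : \es{e}{s}(e \in s \land g(e) = y)\}. \]
This is a bounded definition, so a model of $\RCA^*_0$ that contains $g$ contains every set $g[s]$.

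The main proof uses the following textbook facts, as does the proof in \cite{kky}. See \cite[Section I.2]{hp}, \cite{simpson-smith}, and \cite[Sections III.7 and IX.1]{simpson}.

\begin{fact}\label{fact:basic}
\mbox{}
\begin{enumerate}[(a)]
\item If $\ell \ge 1$ and $M \models \bd\Sigma_\ell + \exp$, then $(M, \DDef{\ell}) \models \RCA^*_0$, and the $\Sigma^0_1$-sets of this structure are the $\Sigma_\ell$-sets of $M$.
\item If $M \models \bd\Sigma_\ell$ for all $\ell$, then $M \models \PA$ and $(M,\mathrm{Def}(M)) \models \ACA_0$. The theory $\ACA_0$ proves $\RCA^*_0$ and each $\RT^n_k$.
\end{enumerate}
\end{fact}

\section{Subsets of unbounded sets}\label{sec:subsets}

Without $\Sigma^0_1$ induction, a partial function with bounded domain may have unbounded range. Even so, each subset of the range is determined by a single number. This is a special case of \cite[Proposition 4]{chong-mourad}, and we prove it by a standard use of collection.

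\begin{lemma}\label{lem:subsets}
Let $(M,\X) \models \RCA^*_0$, and let $g \in \X$ be a partial function with domain contained in $[0,b)$. If $H \in \X$ is contained in the range of $g$, then $H = g[s]$ for some $s < 2^b$.
\end{lemma}

\begin{proof}
Otherwise, for each $s < 2^b$ there is a number at which $g[s]$ and $H$ differ. By $\bd\Sigma^0_1$, there is $w$ such that each of these sets $g[s]$ differs from $H$ below $w$. But for
\[ s = \{e < b : \es{y}{w}(g(e) = y \land y \in H)\} \]
we have $g[s] = H \cap [0,w)$, a contradiction.
\end{proof}

The second lemma is implicit in \cite{kky} and stated in \cite[Lemma 3.2]{fkk}.

\begin{lemma}\label{lem:inside}
Let $(M,\X) \models \RCA^*_0 + \RT^n_k$, and let $A \in \X$ be unbounded. Then each $f \colon [A]^n \to k$ in $\X$ has an unbounded homogeneous set $H \subseteq A$ in $\X$.
\end{lemma}

\begin{proof}
Let $r(x)$ be the least element of $A$ that is at least $x$. Give the tuple $x_1 < \ldots < x_n$ the colour $f(r(x_1),\ldots,r(x_n))$ if the $r(x_i)$ are distinct, and the colour $0$ if not. Take an unbounded $G \in \X$ homogeneous for this colouring, and let $H = \{y : \eb{x}{y}(x \in G \land r(x) = y)\}$ be its image under $r$. Then $H \in \X$ is an unbounded subset of $A$. Each $n$-element subset of $H$ is the image of an $n$-element subset of $G$, so $H$ is homogeneous for $f$.
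\end{proof}

It follows that over $\RCA^*_0$, the principles $\RT^n_k$ with $k \ge 2$ are all equivalent to $\RT^n_2$. Indeed, given a $(k+1)$-colouring, merge two of the colours and apply $\RT^n_k$. On the resulting homogeneous set the original colouring has at most two values, so Lemma \ref{lem:inside} applies to it.

\section{Ramsey for triples: a dichotomy}\label{sec:triples}

The next theorem is the heart of the proof. It says that a submodel of a model of $\RT^n_2$, with the same first-order universe, either inherits $\RT^n_2$ or has all its jumps in the larger model. The clause about $\ind\Sigma^0_1$ is a by-product that will not be used until Section \ref{sec:cuts}.

\begin{theorem}\label{thm:dichotomy}
Let $n \ge 3$, let $(M,\X) \models \RCA^*_0 + \RT^n_2$, and let $\Y \subseteq \X$ be such that $(M,\Y) \models \RCA^*_0$. If some $\Sigma^0_1$-set $W$ of $(M,\Y)$ is not in $\X$, then $(M,\Y) \models \RT^n_2 + \neg\ind\Sigma^0_1$.
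\end{theorem}

\begin{proof}
Write $W = \{e : \exists v\, \theta(e,v)\}$, where $\theta$ is $\Delta^0_0$ with parameters from $(M,\Y)$. For $e \in W$, let $g(e)$ be the least $v$ such that $\theta(e,v)$. The graph of $g$ has a bounded definition, so $g \in \Y$. Following Jockusch, call a triple $x < y < z$
\[ \textit{red} \text{ if } y \le g(e) < z \text{ for some } e < x, \qquad \textit{blue} \text{ otherwise.} \]
This is also a bounded definition. Colouring each $n$-tuple according to its first three elements and applying $\RT^n_2$, we obtain an unbounded $G \in \X$ all of whose triples have the same colour.

Suppose the colour is blue. If $e \in W$ and $e < x < y$ with $x,y \in G$, then $g(e) < y$, since otherwise any $z \in G$ above $g(e)$ would complete a red triple. Hence
\[ e \in W \iff \forall x,y \! \in \! G\, \big(e < x < y \Rightarrow \es{v}{y} \theta(e,v)\big). \]
By $\Delta^0_1$ comprehension, $W \in \X$, contrary to our assumption.

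So the colour is red. Fix $b \in G$, let $h \in \Y$ be the restriction of $g$ to $[0,b)$, and let $A = h[2^b-1]$ be its range. Since $(b,y,z)$ is red for arbitrarily large $y < z$, the set $A$ is unbounded. Now take any $f \colon [M]^n \to 2$ in $\Y$. By Lemma \ref{lem:inside}, $f$ has an unbounded homogeneous set $H \subseteq A$ in $\X$. By Lemma \ref{lem:subsets}, $H = h[s]$ for some $s \in M$. Therefore $H \in \Y$, and $(M,\Y) \models \RT^n_2$.

Finally, $\ind\Sigma^0_1$ fails in $(M,\Y)$, because it implies strong $\Sigma^0_1$ collection, which would bound the range of $h$.
\end{proof}

\begin{definition}[\cite{kky}]
For $j \ge 1$, let $\DRT{j}$ be the first-order sentence, written using a universal $\Sigma_j$ formula, that holds in a model $M$ of $\bd\Sigma_1 + \exp$ exactly when $(M,\DDef{j}) \models \RT^n_2$. The theory $\RR^n$ consists of the sentences
\[ \rho_\ell \; := \; (\bd\Sigma_{\ell+1} \land \exp) \lor \bigvee_{j=1}^{\ell} \DRT{j} \qquad (\ell \in \omega). \]
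In particular, $\rho_0$ is $\bd\Sigma_1 \land \exp$.
\end{definition}

We can now prove the main theorem, which is \cite[Theorem 8]{kky}.

\begin{theorem}\label{thm:main}
Let $n \ge 3$ and $k \ge 2$. A first-order structure $M$ can be expanded to a model of $\RCA^*_0 + \RT^n_k$ if and only if $M \models \RR^n$. Hence, $\RR^n$ and $\RCA^*_0 + \RT^n_k$ prove the same first-order sentences.
\end{theorem}

\begin{proof}
By the observation after Lemma \ref{lem:inside}, we may take $k = 2$.

Let $(M,\X) \models \RCA^*_0 + \RT^n_2$. If $\X$ contains all $\Sigma_m$-sets, then each $\Sigma_{m+1}$-set is the projection of an element of $\X$. So, by $\bd\Sigma^0_1$ and $\Delta^0_1$ comprehension,
\begin{equation}\label{eqn:step}
M \models \bd\Sigma_{m+1} + \exp \quad \text{and} \quad \DDef{m+1} \subseteq \X.
\end{equation}
Fix $\ell$. If $\X$ contains all $\Sigma_\ell$-sets, then (\ref{eqn:step}) for $m = \ell$ gives $M \models \rho_\ell$. Otherwise, let $j \le \ell$ be least such that some $\Sigma_j$-set is missing from $\X$. Then $j \ge 1$, and (\ref{eqn:step}) holds for $m = j-1$. By Fact \ref{fact:basic}(a), Theorem \ref{thm:dichotomy} applies to $\Y = \DDef{j}$. Thus $M \models \DRT{j}$, and again $M \models \rho_\ell$.

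Conversely, let $M \models \RR^n$. If $M \models \DRT{j}$ for some $j$, take the least such $j$. Then $\rho_{j-1}$ gives $M \models \bd\Sigma_j + \exp$, so $(M,\DDef{j})$ is the required expansion by Fact \ref{fact:basic}(a). If there is no such $j$, then the axioms give $M \models \bd\Sigma_{\ell+1}$ for all $\ell$, and $(M,\mathrm{Def}(M))$ is the required expansion by Fact \ref{fact:basic}(b).
\end{proof}

\begin{remark}
The statement of Theorem \ref{thm:dichotomy} could also be assembled from \cite[Theorem 3]{kky} and a relativization of \cite[Lemma 7]{kky}, by distinguishing whether $(M,\Y)$ satisfies $\ind\Sigma^0_1$. What is gained here is its direct proof. The diagonal construction of \cite[Lemma 6]{kky}, which served to prove the converse direction of Theorem \ref{thm:main}, has no counterpart in our argument.
\end{remark}

\section{Cuts and fragments}\label{sec:cuts}

Although cuts were not needed above, the characterization of Ramsey's Theorem in \cite[Theorem 3]{kky} follows quickly from Section \ref{sec:subsets}. As in \cite[Theorem 3.5]{fkk}, we phrase the argument in terms of an isomorphism.

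A \emph{cut} is a nonempty initial segment closed under successor. For a proper cut $I$ of $M$, the family $\Cod(M/I)$ consists of the \emph{coded} relations on $I$, that is, those of the form $\{\bar x \in I^m : \tuple{\bar x} \in s\}$ with $s \in M$. We regard a $k$-colouring as the $k$-tuple of its colour classes.

\begin{theorem}\label{thm:cut}
Suppose $I$ is a proper cut that is $\Sigma^0_1$-definable in a model $(M,\X)$ of $\RCA^*_0$. Then each $\RT^n_k$ has the same truth value in $(M,\X)$ and in $(I,\Cod(M/I))$.
\end{theorem}

\begin{proof}
Write $I = \{i : \exists y\, \theta(i,y)\}$ with $\theta \in \Delta^0_0$. Put $g(i) = i + w$, where $w$ is least such that $\ab{x}{i}\eb{y}{w}\theta(x,y)$. Then $g \in \X$ is strictly increasing, and its domain is $I$ by collection. Since $I$ is bounded, the range $A$ of $g$ is in $\X$. It is unbounded, as a bound would make the proper cut $I$ a $\Delta^0_0$-set.

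For each $m \ge 1$, apply Lemma \ref{lem:subsets} to the map $\tuple{i_1,\ldots,i_m} \mapsto \tuple{g(i_1),\ldots,g(i_m)}$. It shows that the relations on $A$ belonging to $\X$ are precisely the images of the coded relations on $I$ under the order isomorphism $g$. Thus, $(I,\Cod(M/I)) \models \RT^n_k$ if and only if each $k$-colouring of $[A]^n$ in $\X$ has an unbounded homogeneous set in $\X$. The latter condition implies $(M,\X) \models \RT^n_k$ by restricting colourings to $A$, and the converse is Lemma \ref{lem:inside}.
\end{proof}

To compare $\RR^n$ with other fragments of $\PA$, we need some more standard background. For (a) and (b) see \cite{hp}, and for (c) see \cite[Theorem 4.8]{simpson-smith}.

\begin{fact}\label{fact:fragments}
Let $\ell \ge 1$.
\begin{enumerate}[(a)]
\item $\bd\Sigma_{\ell+1}$ implies $\ind\Sigma_\ell$, which implies $\exp$ and strong $\Sigma_\ell$ collection: for $\varphi \in \Sigma_\ell$ and any $a$, there is $w$ such that $\exists v\, \varphi(\bar u,v) \Rightarrow \eb{v}{w}\varphi(\bar u,v)$ for all $\bar u \le a$. On the other hand, $\ind\Sigma_\ell \nvdash \bd\Sigma_{\ell+1}$ and $\bd\Sigma_1 + \exp \nvdash \ind\Sigma_1$.
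\item Over the $\Pi_2$-axiomatized theory $\ind\Delta_0 + \exp$, each of $\ind\Sigma_\ell$ and $\bd\Sigma_\ell$ is equivalent to a $\Pi_{\ell+2}$ sentence.
\item If $M$ is a proper cut of $K \models \ind\Delta_0 + \exp$ that is closed under exponentiation, then $(M,\Cod(K/M)) \models \RCA^*_0$.
\end{enumerate}
\end{fact}

As in \cite{kky}, the upper bounds come from an initial segment of cofinality $\omega$. In a saturated model, the cofinal sequence need not be definable, and Theorem \ref{thm:cut} is not required.

\begin{lemma}\label{lem:conservation}
For each $\ell \ge 0$, every $\Pi_{\ell+3}$ sentence provable in $\RCA^*_0 + \RT^n_2$ is provable in $\bd\Sigma_{\ell+1} + \exp$.
\end{lemma}

\begin{proof}
Let $\psi$ be a sentence $\exists x\, \forall y\, \exists z\, \pi(x,y,z)$, with $\pi \in \Pi_\ell$, that is consistent with $\bd\Sigma_{\ell+1} + \exp$. We find a model of $\RCA^*_0 + \RT^n_2 + \psi$.

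Take an $\aleph_1$-saturated $K \models \bd\Sigma_{\ell+1} + {\exp} + \psi$ and a witness $a_0 \in K$ for $x$. Given $a_m$, choose $a_{m+1} \ge 2^{a_m}$ so large that:
\begin{enumerate}[(i)]
\item $K \models \ab{y}{a_m}\eb{z}{a_{m+1}}\pi(a_0,y,z)$;
\item whenever a subformula of $\pi$ beginning with an unbounded quantifier has, on arguments ${\le}\, a_m$, a witness (for $\exists$) or a counterexample (for $\forall$), it has one that is ${\le}\, a_{m+1}$.
\end{enumerate}
This is possible by $\bd\Sigma_{\ell+1}$ and, if $\ell \ge 1$, strong $\Sigma_\ell$ collection. Let $M$ be the downward closure of $\{a_m : m \in \omega\}$. By (ii) and induction on subformulas, $\pi$ is absolute between $M$ and $K$, so $M \models \psi$ by (i). By saturation, $M \ne K$, so $(M,\Cod(K/M)) \models \RCA^*_0$.

By the ordinary Ramsey theorem, each $2$-colouring of $[M]^n$ has an infinite homogeneous set $H \subseteq \{a_m : m \in \omega\}$, which is unbounded in $M$. The conditions ``$s \cap [0,a_m]$ is the finite set $H \cap [0,a_m]$'' for $m \in \omega$ form a countable, finitely satisfiable type in the variable $s$. Any realization of this type codes $H$. Hence $(M,\Cod(K/M)) \models \RT^n_2$.
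\end{proof}

Let $\IB$ be $\bd\Sigma_1$ together with the implications $\ind\Sigma_j \Rightarrow \bd\Sigma_{j+1}$ for all $j \ge 1$, and let $\IB_\ell$ be defined in the same way using only $1 \le j \le \ell$. The following is \cite[Theorem 10]{kky}.

\begin{theorem}\label{thm:fragments}
Let $n \ge 3$.
\begin{enumerate}[(a)]
\item $\RR^n$ is strictly stronger than $\IB + \exp$, strictly weaker than $\PA$, and not finitely axiomatizable.
\item The $\Pi_3$ part of $\RR^n$ is equivalent to $\bd\Sigma_1 + \exp$. For $\ell \ge 1$, the $\Pi_{\ell+3}$ part is strictly stronger than $\IB_\ell + \exp$ and strictly weaker than $\bd\Sigma_{\ell+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $\PA \vdash \RR^n$, and the upper bounds in (b) are given by Lemma \ref{lem:conservation}. The case $\ell = 0$ of that lemma shows that $\RR^n$ does not prove the $\Pi_3$ sentence $\ind\Sigma_1$. So it proves neither $\PA$ nor any $\bd\Sigma_{\ell+1}$ with $\ell \ge 1$.

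For the lower bounds, let $(M,\X) \models \RCA^*_0 + \RT^n_2$ and suppose that $\bd\Sigma_{\ell+1}$ fails in $M$. In the proof of Theorem \ref{thm:main}, we saw that Theorem \ref{thm:dichotomy} then applies to $\Y = \DDef{j}$ for some $1 \le j \le \ell$. Thus $\ind\Sigma_j$ fails in $M$, and so does $\ind\Sigma_\ell$. Hence $\RR^n \vdash \IB + \exp$, and the lower bounds in (b) follow by Fact \ref{fact:fragments}(b). If $\RR^n$ were finitely axiomatizable, it would follow from some $\ind\Sigma_\ell$ with $\ell \ge 1$, and we would get $\ind\Sigma_\ell \vdash \bd\Sigma_{\ell+1}$, which is false.

It remains to show that the lower bounds are strict. The sentence $\DRT{1}$ is $\Pi_4$, because being an index of a $\Delta_1$ colouring, and being an index of an unbounded $\Delta_1$-set homogeneous for it, are $\Pi_2$ properties. So $\rho_1$ is $\Pi_4$, and a single model of $\IB + {\exp} + \neg\rho_1$ will settle all the cases.

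The Henkin construction gives a nonstandard $K \models \PA$ whose elementary diagram is computable from $0'$. Then every set in $\mathcal{S} = \Cod(K/\omega)$ is computable from $0'$. Fix a nonstandard $a \in K$, write $\exp_x$ for the $x$-th iterate of $y \mapsto 2^y$, and let $M$ be the downward closure of $\{\exp_m(a) : m \in \omega\}$. For nonstandard $x$, the element $\exp_x(a)$ of $K$ lies above $M$. Hence $M \models \bd\Sigma_1 + \exp$ by Fact \ref{fact:fragments}(c), and the $\Sigma_1$ formula ``$\exp_x(a)$ exists'' defines $\omega$ in $M$. In particular, $\ind\Sigma_1$ fails, so $M \models \IB + \neg\bd\Sigma_2$. Also, $\Cod(M/\omega) = \mathcal{S}$, since codes can be truncated to $a$ binary digits.

If $M \models \DRT{1}$, then $(\omega,\mathcal{S}) \models \RT^n_2$ by Theorem \ref{thm:cut}. This structure satisfies $\RCA^*_0$ by Fact \ref{fact:fragments}(c), and it certainly satisfies $\ind\Sigma^0_1$. By Theorem \ref{thm:dichotomy} with $\X = \Y = \mathcal{S}$, it contains all of its $\Sigma^0_1$-sets. But then $0'' \in \mathcal{S}$, which is impossible. Therefore $M \models \neg\rho_1$.
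\end{proof}

\end{document}
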